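\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title[Quantum simulation by Gabor multipliers]{Optimal Quantum Simulation of Schr\"odinger Propagators by Gabor Multipliers}
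\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Schr\"odinger propagator moves wave packets along classical trajectories, and a quantum computer can follow all these trajectories at once. We use this observation to determine the cost of simulating real-space quantum dynamics. For a black-box potential of strength $\Lambda$ with $s$ bounded derivatives, and for states of energy at most $K^2$, where $K^2\ge\Lambda$, simulation for time $T$ takes
$T\min\{\Lambda,\Lambda^{1/(s+1)}K^{s/(s+1)}\}$
queries, up to a factor polynomial in the dimension and in the logarithms of the other parameters. The upper bound also counts gates, and the lower bound is unconditional. This answers questions of Childs, Leng, Li, Liu and Zhang. The algorithm is built from modified Gabor multipliers.
\end{abstract}

\maketitle

\section{Introduction}

According to the no-fast-forwarding principle \cite{BACS}, the work needed to simulate a quantum evolution grows in proportion to the time and to the size of the Hamiltonian. The principle is a theorem for sparse matrices given by an oracle. Its status has been much less clear for the Schr\"odinger equation itself,
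\begin{equation}\label{eq:H}
 i\partial_t\psi=H\psi,\qquad H=-\tfrac12\Delta+\Lambda V(x),\qquad x\in\R^d,
\end{equation}
where $|V|\le1$ and the potential is known only through its values.

Quantum algorithms for \eqref{eq:H} go back to Wiesner \cite{Wie} and Zalka \cite{Zal}. The best general bound rests on the interaction picture method of Low and Wiebe \cite{LW}. It was obtained by Childs, Leng, Li, Liu and Zhang \cite{CLLLZ}, and a full error analysis for Lipschitz potentials was given by Chakrabarti et al.\ \cite{CHW}. We recall it informally.

\begin{theorem}[\cite{CLLLZ,CHW}]\label{old}
For a Lipschitz potential on a periodic box and a sufficiently regular initial state, the solution of \eqref{eq:H} at time $T$ can be prepared with $O(\Lambda T)$ queries to $V$, up to logarithmic factors.
\end{theorem}

The authors of \cite{CLLLZ} ask whether further assumptions on the potential lead to better bounds. They also ask for lower bounds on the number of queries, and they conjecture a bound linear in $T$. In \cite{CHW} a lower bound of order $\Lambda T$ is adopted as an assumption, and it is left open whether smoothness allows one to violate it.

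In this paper we settle these questions for time-independent potentials on $\R^d$. We consider the classes of real potentials
\begin{align*}
 \cP_s&=\{V:\ \|\partial^\alpha V\|_\infty\le1\text{ for }|\alpha|\le s\},\qquad s=1,2,\dots,\\
 \cP_\infty&=\{V:\ \|\partial^\alpha V\|_\infty\le(|\alpha|!)^2\text{ for all }\alpha\}.
\end{align*}
Up to normalization, the Gevrey class $\cP_\infty$ contains every function that is bounded and holomorphic in a complex strip around $\R^d$. A \emph{simulator} is a circuit that applies $e^{-iTH}$ with error $\eps$ to the states of energy at most $K^2$ whose first moments in position and momentum are bounded by $R$ (see Definition~\ref{def:sim}). The cost of a simulator turns out to be governed by the rate
\begin{equation}\label{eq:omega}
 \omega=\min\big\{\Lambda,\ \Lambda^{\frac1{s+1}}K^{\frac s{s+1}}\big\},
\end{equation}
which we read as $\min\{\Lambda,K\}$ for $s=\infty$.

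\begin{theorem}\label{main}
Let $s\in\{1,2,\dots,\infty\}$. There is a constant $C$, depending only on $s$, such that the following holds for all $d\ge1$, $\Lambda\ge1$, $K\ge\sqrt\Lambda$, $T>0$, $R\ge1$ and $0<\eps\le1/10$.

{\rm (i)} There is a simulator for $\cP_s$ with at most
\[
 C(1+\omega T)\,(d\log\Gamma)^C,\qquad \Gamma=2+\Lambda+K+T+R+\eps^{-1},
\]
gates and queries.

{\rm (ii)} If $R\ge CdK(1+T)$, then every simulator for $\cP_s$ makes at least $\omega T/C-1$ queries.
\end{theorem}

Theorem~\ref{main} goes beyond Theorem~\ref{old} in three ways.

(a) At the natural energy $K^2=\Lambda$, the factor $\Lambda$ drops to $\Lambda^{3/4}$ for Lipschitz potentials, to $\Lambda^{2/3}$ for $s=2$, and to $\Lambda^{1/2}$ for analytic potentials. The price is a polynomial factor in the dimension.

(b) These exponents are optimal, and so is the linear dependence on $T$. In particular, the lower bound conjectured in \cite{CLLLZ} holds already for $d=1$.

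(c) The bound $\Lambda T$ is the true cost when $K\ge\Lambda$, even for Gevrey potentials.

The theorem takes its simplest form in the semiclassical scaling $\Lambda=h^{-2}$, $K=h^{-1}$, $T=ht$.

\begin{corollary}\label{semi}
Let $0<h\le1$ and $H_h=-\frac{h^2}2\Delta+V$. On states with $H_h\le1$, the propagator $e^{-itH_h/h}$ can be applied with
\[
 C\big(1+t\,h^{-1/(s+1)}\big)\Big(d\log\frac{2+t+R}{h\eps}\Big)^C
\]
gates and queries. If $R\ge Cd(t+h^{-1})$, then $t\,h^{-1/(s+1)}/C-1$ queries are necessary. For $s=\infty$ the factor $h^{-1/(s+1)}$ is absent, so that the cost is polylogarithmic in $1/h$.
\end{corollary}

For the semiclassical wave function, splitting methods of order $p$ need about $t^{1+1/p}(\eps h)^{-1/p}$ steps \cite{DT,JLL}. Bounds without negative powers of $h$ are known for expectation values of observables \cite{BF,FQ,JLL}, and Jin and Ma \cite{JM} recently obtained such bounds for mixed states that are regular in Weyl variables. These results do not give the wave function of a pure state. A circuit of polylogarithmic size for the full propagator is known for the harmonic oscillator \cite{JIS}, where it comes from an exact factorization. Corollary~\ref{semi} requires no algebraic structure.

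Our method comes from the work of Cordero, Gr\"ochenig and Nicola \cite{CGN} on the wave packet principle of C\'ordoba and Fefferman \cite{CF}. They round the canonical transformation $\chi$ of a Fourier integral operator to a lattice map $\chi'$, and they absorb the second order Taylor remainder of the phase into the window. The operator then becomes a sum of shifts of \emph{modified Gabor multipliers}
\begin{equation}\label{eq:gm}
 f\mapsto\sum_\lambda a_\lambda\langle f,\pi(\lambda)g\rangle\,\pi(\chi'(\lambda))g .
\end{equation}
We observe that an operator like \eqref{eq:gm} is cheap on a quantum computer. It requires the computation of only one classical trajectory, performed in superposition, however large the phases may be.

Three obstacles remain. First, the coefficients in the expansion of \cite{CGN} have a sum that grows exponentially with $d$. We replace this expansion by a Volterra series of multipliers, and we round $\chi$ on a much finer lattice. Second, the flow of a rough potential cannot be computed accurately enough, so we use the flow of a smooth model. Third, a rough potential creates small components of very high momentum, whose trajectories are too long to follow. We recover these components from the low momenta by a Neumann series.

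Several ingredients are borrowed. Gaussians of fixed width on classical trajectories are due to Heller \cite{Hel}, and the correction of a wave packet parametrix by iteration is familiar from Smith \cite{Smi} and Tataru \cite{Tat}. Quantum circuits for classical transport, for pseudodifferential operators and for Gabor transforms were studied in \cite{Jos}, \cite{LNY} and \cite{NY}, respectively. The lower bound uses a reduction from parity, as in \cite{BACS}. The exponent $1/(s+1)$ also occurs in quantum integration on an interval \cite{Nov}.

The plan is as follows. Section~2 fixes the notation and the model of computation. In Section~3 we derive a Volterra equation for the propagator in terms of Gabor multipliers, and in Section~4 we realize these multipliers by circuits. Section~5 contains the proof of the upper bound and Section~6 that of the lower bound. Section~7 discusses an example and the limits of the result.

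\section{Notation and preliminaries}

Constants $C$ depend at most on $s$. We write $\|\cdot\|$ for the $L^2$-norm and the associated operator norm, $|x|_\infty$ for the maximum norm, and $D=-i\nabla$. Inner products are linear in the first argument. The Fourier transform has kernel $(2\pi)^{-1/2}e^{-ix\xi}$ in each variable.

(i) \emph{Wave packets} \cite{Gro}. Let $g(y)=\pi^{-d/4}e^{-|y|^2/2}$. For $z=(q,p)\in\R^{2d}$ set $\pi(z)f(x)=e^{ip\cdot(x-q)}f(x-q)$. The operator
\[
 \cU F(q,p)=(2\pi)^{-d/2}\int_{\R^d}F(q+y,y)e^{-ip\cdot y}\,dy
\]
is unitary on $L^2(\R^{2d})$. Hence the short-time Fourier transform
\[
 \cV f(z)=\cU(f\otimes g)(z)=(2\pi)^{-d/2}\langle f,\pi(z)g\rangle
\]
is an isometry. If $\theta$ is a bounded function of $p$ alone, Plancherel's theorem gives
\begin{equation}\label{eq:thetag}
 \cV^*\theta\,\cV=\theta_g(D),\qquad \theta_g=\theta*g^2 .
\end{equation}

(ii) The space $\Sigma$ is defined by the norm $\|f\|_\Sigma=\|f\|+\||x|f\|+\|\nabla f\|$. Let $H=-\frac12\Delta+W$ with $|W|\le\kappa^2$ and $\kappa\ge1$. Conservation of energy and the identity $i[H,x]=D$ imply
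\begin{equation}\label{eq:sigma}
 \|e^{-itH}\|_{\Sigma\to\Sigma}\le C\kappa(1+|t|).
\end{equation}

(iii) \emph{Grid registers.} Let $\eta>0$ and $N=2^b$. For $\lambda\in\eta\Z^n$ let $e_\lambda$ be the $L^2$-normalized indicator function of the cube with center $\lambda$ and side $\eta$. We identify the span of the $e_\lambda$ with $\lambda\in\eta\{-N/2,\dots,N/2-1\}^n$ with a register of $nb$ qubits. The orthogonal projection of $L^2(\R^n)$ onto this span is denoted by $E$. By the Poincar\'e inequality on each cube,
\begin{equation}\label{eq:E}
 \|f-Ef\|\le C\big(\eta+(N\eta)^{-1}\big)\|f\|_\Sigma .
\end{equation}

(iv) \emph{Simulators.} A circuit consists of one- and two-qubit gates and of (possibly controlled) queries $\ket x\ket y\mapsto\ket x\ket{y\oplus V^{(b)}(x)}$. Here $x$ is a dyadic point and $V^{(b)}(x)$ is $V(x)$ rounded to $b$ binary digits, with $b$ chosen by the circuit.

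\begin{definition}\label{def:sim}
A \emph{simulator} for $\cP_s$ is a circuit $\cC$ on a grid register and ancilla qubits such that
\[
 \big\|\cC(E\psi\otimes\ket0)-e^{-iTH}\psi\otimes\ket0\big\|\le\eps+2\,\|\one_{(K^2,\infty)}(H)\psi\|
\]
for all $V\in\cP_s$ and all $\psi$ with $\|\psi\|=1$ and $\|\psi\|_\Sigma\le R$. The circuit and its grid may depend on $s,d,\Lambda,K,T,R,\eps$, but not on $V$.
\end{definition}

(v) \emph{Facts about circuits.} A deterministic classical algorithm can be run reversibly, and its workspace erased, with polynomial overhead. The discrete Fourier transform on $b$ qubits needs $O(b^2)$ gates. Uniform superpositions over intervals and discretized Gaussians can be prepared with error $2^{-b}$ by $O(b^C)$ gates \cite{GR}.

The \emph{block} of a circuit is the contraction obtained by starting the ancillas in $\ket0$ and projecting the discarded qubits onto $\ket0$. Adjoints, products and convex combinations of blocks are blocks of circuits whose size is essentially the sum of the sizes. If a circuit has block $B(u)$ when a control register holds $u$, then a uniform superposition in that register yields the average of the $B(u)$. See \cite{BCCKS,GSLW}.

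We also need oblivious amplitude amplification, in the following form \cite{GSLW}. If a circuit has block $B$ and $k$ is odd, then $k$ uses of the circuit and its inverse, separated by reflections of the ancillas, give a circuit with block
\begin{equation}\label{eq:oaa}
 B\,\Pi_k(B^*B),\qquad\text{where}\quad x\,\Pi_k(x^2)=\sin(k\arcsin x).
\end{equation}
The polynomial $\Pi_k$ is bounded by $k$ on $[0,1]$, so that $|\Pi_k'|\le k^3$ there by Markov's inequality.

Finally, computing the parity of $n$ bits with error probability at most $1/3$ requires at least $n/2$ quantum queries to the bits \cite{BBCMW}.

(vi) \emph{Gevrey norms.} For $r>0$ set
\[
 |f|_r=\sum_\alpha r^{|\alpha|}(|\alpha|!)^{-2}\sup|\partial^\alpha f| .
\]
Since $\binom\alpha\beta\le\binom{|\alpha|}{|\beta|}$, Leibniz's rule gives $|f_1f_2|_r\le|f_1|_r|f_2|_r$. The usual bump and step functions built from $e^{-1/x}$, and their first two derivatives, have finite norm for small $r$.

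\section{Transport of wave packets}

We first choose units in which the wave packets have width one. Note that $1\le\omega\le\Lambda\le K^2$. We multiply lengths by $\omega^{1/2}$ and times by $\omega$. Throughout Sections~3--5 the operator is therefore
\[
 H=-\tfrac12\Delta+W,\qquad W(x)=\omega^{-1}\Lambda V(\omega^{-1/2}x).
\]
With $\kappa=K\omega^{-1/2}\ge1$ we have $|W|\le\kappa^2$ and $|\partial_jW|\le\Lambda$. The energy bound becomes $\kappa^2$, the final time becomes $\omega T$, and $\Sigma$-norms change by a factor of at most $\omega^{1/2}$.

Set $L=\lceil d\log\Gamma\rceil$. The symbol $\poly$ stands for any quantity bounded by $CL^C$. We must show that a unit of time costs $\poly$ gates and queries. A function is called \emph{computable} if, at arguments with $O(b)$ digits, it can be evaluated with error $2^{-b}$ by $\poly\cdot b^C$ bit operations and queries.

\begin{definition}\label{def:model}
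A \emph{tame model} of $W$ with constant $\rho\ge1$ is a computable real function $\tW$ such that
\[
 |W-\tW|\le\rho,\qquad
 |\partial^\alpha\tW|\le\rho\,\kappa^2(\rho/\kappa)^{|\alpha|}(|\alpha|!)^2\quad\text{for all }\alpha .
\]
\end{definition}

In particular $|\partial_j\tW|\le\rho^2\kappa$ and $|\partial_j\partial_k\tW|\le4\rho^3$. The gradient of $\tW$ is computable by difference quotients. Lemma~\ref{lem:model} below provides a model with $\rho\le Cd^C$. We fix it together with the parameters
\begin{equation}\label{eq:param}
 \ell=C_1L,\qquad \mu=20d\ell^2,\qquad \tau_0=(200d^2\rho^3)^{-1},
\end{equation}
where the integer constant $C_1$ will be chosen in Section~5.

Let $\chi_t(z)=(q_t,p_t)$ be the flow, and $S_t(z)$ the action, defined by
\[
 \dot q=p,\qquad \dot p=-\nabla\tW(q),\qquad \dot S=\tfrac12|p|^2-\tW(q),\qquad S_0=0 .
\]
The flow preserves volume, so the formula $(\cT_tF)(\chi_t(z))=e^{iS_t(z)}F(z)$ defines a unitary group on $L^2(\R^{2d})$. By Gronwall's inequality, for $|t|\le\tau_0$,
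\begin{equation}\label{eq:lip}
 |\chi_t(z)-\chi_t(z')|_\infty\le\Big(1+\frac1{8d}\Big)|z-z'|_\infty,\qquad |p_t-p|_\infty\le\kappa .
\end{equation}

We shall follow only trajectories of moderate momentum. For this purpose we use the cutoff
\[
 \theta(p)=\prod_{j=1}^d\Big(1-\frac{p_j^2}{\mu^2\kappa^2}\Big)_+^2 .
\]
It has a Lipschitz gradient, and it satisfies $|\partial_j\theta|\le2/(\mu\kappa)$ and $1-\theta(p)\le2|p|^2/(\mu\kappa)^2$. As in \cite{CGN}, the Taylor remainder goes into a window that depends on the point of phase space. Set
\begin{align}
 \Phi(q,y)&=\tfrac12(d-|y|^2)+W(q+y)-\tW(q)-\nabla\tW(q)\cdot y,\notag\\
 \cR f(z)&=(2\pi)^{-d/2}\big\langle f,\pi(z)[\Phi(q,\cdot)g]\big\rangle,\notag\\
 \cQ f(z)&=-i\theta(p)\,\cR f(z)-\big(\nabla\theta(p)\cdot\nabla\tW(q)\big)\,\cV f(z).\label{eq:Q}
\end{align}
By Taylor's formula,
\begin{equation}\label{eq:Phi}
 |\Phi(q,y)|\le3d\rho^3(1+|y|^2).
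\end{equation}
It is essential that this bound does not involve $\kappa$. Finally, define
\[
 \cM_t=\cV^*\cT_t\,\theta\,\cV,\qquad \cN_t=\cV^*\cT_t\cQ .
\]
Explicitly,
\[
 \cM_tf=(2\pi)^{-d}\int e^{iS_t(z)}\theta(p)\,\langle f,\pi(z)g\rangle\,\pi(\chi_t(z))g\,dz ,
\]
which is the continuous form of \eqref{eq:gm}. The operator $\cN_t$ is of the same kind, with a variable analysis window.

\begin{theorem}\label{volterra}
If $\psi_0\in L^2(\R^d)$ and $\psi_t=e^{-itH}\psi_0$, then
\begin{equation}\label{eq:volterra}
 \theta_g(D)\psi_t=\cM_t\psi_0+\int_0^t\cN_{t-t'}\psi_{t'}\,dt' .
\end{equation}
\end{theorem}

Before proving this identity we show that a model exists and that its flow can be computed.

\begin{lemma}\label{lem:model}
For $V\in\cP_s$, the potential $W$ has a tame model with $\rho\le Cd^C$.
\end{lemma}

\begin{proof}
If $\omega=\Lambda$, then $|W|\le1$ and we take $\tW=0$. If $s=\infty$ and $\omega=K$, then $\kappa=\omega^{1/2}$ and we take $\tW=W$. In both cases $\rho=1$.

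In the remaining case $s$ is finite and $\omega^{s+1}=\Lambda K^s$. The function $v(y)=W(\kappa y)$ then satisfies $|v|\le\kappa^2$, and $|\partial^\alpha v|\le1$ for $|\alpha|=s$. For $c\in\R^d$ consider the Newton polynomial
\[
 P_c(y)=\sum_{|\gamma|<s}\delta^\gamma v(c)\binom{y-c}{\gamma},
\]
where $\delta^\gamma$ denotes forward differences with unit step. It uses at most $(d+1)^{s-1}$ values of $v$, all taken in the cube $|y-c|_\infty\le s$. On this cube $v$ differs from its Taylor polynomial of degree $s-1$ by at most $Cd^s$. Since interpolation reproduces that polynomial, we obtain
\[
 |v-P_c|\le Cd^{2s},\qquad |P_c|_1\le Cd^s\kappa^2\qquad\text{on }\{|y-c|_\infty\le\tfrac12\}.
\]

We glue these polynomials by means of $d+1$ shifted grids. Choose a computable $1$-periodic function $\zeta:\R\to[0,1]$ with $|\zeta^{(k)}|\le(Cd)^k(k!)^2$. We require that $\zeta=0$ within distance $1/(4d+4)$ of $\Z+\frac12$, and that $\zeta=1$ at distance at least $1/(2d+2)$ from this set. For $j=0,\dots,d$ let
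\[
 \varphi_j(y)=\prod_{i=1}^d\zeta\Big(y_i-\frac j{d+1}\Big),
\]
and let $c_j(y)$ be a point of $\Z^d+\frac j{d+1}(1,\dots,1)$ nearest to $y$. For a given $i$, the $i$-th factor differs from $1$ for at most one $j$. Hence at every point some $\varphi_j$ equals $1$, and
\[
 \tilde v(y)=\sum_{j=0}^d\varphi_j(y)\prod_{i<j}(1-\varphi_i(y))\;P_{c_j(y)}(y)
\]
is a convex combination of the values $P_{c_j(y)}(y)$. Thus $|v-\tilde v|\le Cd^{2s}$. The function $\tilde v$ is computable, and it is smooth because $\varphi_j$ vanishes near the jumps of $c_j$.

For $r=1/(Cd^3)$ we have $|\zeta|_r\le1+(d+1)^{-2}$. Therefore both $|\varphi_j|_r$ and $|1-\varphi_j|_r$ are at most $e^{1/(d+1)}$. It follows that
$|\partial^\alpha\tilde v|\le Cd^{s+1}\kappa^2r^{-|\alpha|}(|\alpha|!)^2$.
So $\tW(x)=\tilde v(x/\kappa)$ is a model with $\rho=Cd^{2s+1}$.
\end{proof}

\begin{lemma}\label{lem:flow}
The functions $\chi_t(z)$ and $S_t(z)$ are computable for $|t|\le\tau_0$ and $|p|_\infty\le4\mu\kappa$.
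\end{lemma}

\begin{proof}
In the variables $Y=(q/\kappa,p/\kappa,S/\kappa^2)$ the equations read $\dot Y=F(Y)$. By \eqref{eq:lip} the trajectory stays at distance at least $1$ from the boundary of the convex set $\{|p|_\infty/\kappa\le5\mu+1\}$. Given $n$, Definition~\ref{def:model} shows that on this set
\[
 \|F^{(k)}\|\le B^{k+1}\qquad(0\le k\le n),
\]
where $B\ge1$ is a polynomial in $d,\rho,\mu,n$, and the multilinear maps $F^{(k)}$ are measured in the maximum norm. The derivative $Y^{(n+1)}$ is a sum of $n!$ terms. Each term contains $n+1$ factors $F^{(k)}$ of total order $n$. Hence $|Y^{(n+1)}|_\infty\le n!\,B^{2n+1}$.

Divide the time into intervals of length $u\le1/(2nB^2)$. On such an interval let $I_n$ be interpolation at $n$ Chebyshev nodes, which has norm at most $n$ on $L^\infty$. The map
\[
 Y\mapsto Y(0)+\int_0^tI_n[F(Y)]\,dt'
\]
preserves the uniform ball of radius $1/2$ around the initial value and contracts it by the factor $1/2$. It moves the exact solution by at most $uB(uB^2)^n\le2^{-n}$. Thus $n$ iterations give the solution on the interval with error $O(2^{-n})$.

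There are polynomially many intervals, and the exact flow amplifies each local error by at most $\poly$, by \eqref{eq:lip}. It suffices to take $n=C(b+L)$ and to evaluate $F$ with $Cn$ digits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{volterra}]
Fix $z$ and let $w_t=e^{iS_t(z)}\pi(\chi_t(z))g$. We differentiate and use the equations of motion together with $-\Delta g=(d-|y|^2)g$. This gives
\[
 (H-i\partial_t)w_t=e^{iS_t(z)}\pi(\chi_t(z))\big[\Phi(q_t,\cdot)g\big].
\]
Since $\frac d{dt}\langle\psi_t,w_t\rangle=-i\langle\psi_t,(H-i\partial_t)w_t\rangle$ and $\frac d{dt}\theta(p_t)=-\nabla\theta(p_t)\cdot\nabla\tW(q_t)$, we find
\[
 \frac d{dt}\Big[e^{-iS_t(z)}(\theta\cV\psi_t)(\chi_t(z))\Big]=e^{-iS_t(z)}(\cQ\psi_t)(\chi_t(z)).
\]
Integration in $t$ yields
$\theta\cV\psi_t=\cT_t\theta\cV\psi_0+\int_0^t\cT_{t-t'}\cQ\psi_{t'}\,dt'$.
The operator $\cQ$ is bounded on $L^2$ by \eqref{eq:Phi} and the unitarity of $\cU$. Now apply $\cV^*$ and use \eqref{eq:thetag}.
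\end{proof}

\section{Gabor multipliers as quantum circuits}

From now on all grids have mesh $\eta=\sqrt{2\pi/N}$, where $N=2^b$. Then \eqref{eq:E} reads $\|I-E\|_{\Sigma\to L^2}\le C\eta$. Since $b$ may be as large as $\poly$, we can afford constants of size $2^{\poly}$ in the discretization error. The normalization of a block, on the other hand, has to be tracked carefully. The next definition separates these two quantities.

\begin{definition}\label{def:weight}
Let $A(u):L^2(\R^n)\to L^2(\R^{n'})$ be a family of operators, where $u$ ranges over a box of dimension $\poly$ and size $2^{\poly}$ (possibly a point). The family has \emph{weight} $\alpha\le2^{\poly}$ if the following conditions hold.

\smallskip\noindent
{\bf (W1)} $\|A(u)\|\le\alpha$, and $A(u)$, $A(u)^*$ have norm at most $2^{\poly}$ on $\Sigma$.

\noindent
{\bf (W2)} $\|A(u)-A(u')\|_{\Sigma\to L^2}\le2^{\poly}|u-u'|^{1/2}$, and likewise for the adjoints.

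\noindent
{\bf (W3)} For every $N=2^b$ there is a circuit with $\poly\cdot b^C$ gates and queries that reads $u$, to $b$ digits, from a control register, and whose block $B(u)$ satisfies
\[
 \|\alpha B(u)E-A(u)\|_{\Sigma\to L^2}+\|\alpha B(u)^*E-A(u)^*\|_{\Sigma\to L^2}\le2^{\poly}N^{-1/4}.
\]
\end{definition}

A weight can always be increased, at the cost of one rotation of an ancilla. Condition (W3) is trivial for $N\le2^{\poly}$, so we may assume that $N$ is large.

\begin{lemma}\label{lem:calc}
Let $\poly$ many families $A_j$ have weights $\alpha_j$, with common constants in Definition~\ref{def:weight}. Then their sum has weight $\sum\alpha_j$ and their product has weight $\prod\alpha_j$. The weight is unchanged by taking adjoints, by averaging over some of the parameters, and by a computable change of parameters with Lipschitz constant $2^{\poly}$.
\end{lemma}

\begin{proof}
Conditions (W1) and (W2) pass to products by telescoping. Here the factors to the left of a difference are estimated on $L^2$, and those to the right on $\Sigma$. For (W3) we use in the same way the identity
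\[
 \alpha_1\alpha_2B_1B_2E-A_1A_2=\alpha_1B_1E(\alpha_2B_2E-A_2)+(\alpha_1B_1E-A_1)A_2 .
\]
A product of $\poly$ constants of size $2^{\poly}$ is again of this size. Sums are obtained from convex combinations of blocks. By (W2), rounding the parameters to $b$ digits causes an error $2^{\poly}N^{-1/2}$. This proves the last assertion, and it reduces an average to a Riemann sum, which is a block by Section~2(v).
\end{proof}

The substitution $t_i=t\,u_iu_{i+1}\cdots u_j$ maps $[0,1]^j$ onto the simplex of ordered times between $0$ and $t$, with Jacobian at most $|t|^j$. Hence a $j$-fold time-ordered integral with $|t|\le\tau$ multiplies the weight by $\tau^j$. Applications of Lemma~\ref{lem:calc} will be nested only to a fixed depth, so all constants remain uniform.

Let $\tilde g$ be the $L^2$-normalized multiple of $e^{-|y|^2/(2+2/d)}$.

\begin{lemma}\label{lem:gates}
{\rm (i)} Let $a(u,x)$ be computable and locally Lipschitz, with $|a|\le\alpha$, $|\nabla_xa|\le2^{\poly}(1+|x|)$ and $|\nabla_ua|\le2^{\poly}(1+|x|)^2$. Then multiplication by $a$ has weight $\alpha$.

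{\rm (ii)} Partial Fourier transforms have weight $1$.

{\rm (iii)} The maps $f\mapsto f\otimes g$ and $f\mapsto f\otimes\tilde g$, and the operators $\cU$ and $\cV$, have weight $1$.
\end{lemma}

\begin{proof}
(i) Condition (W1) is clear, and (W2) follows from $\min(1,y^2)\le|y|$. The circuit computes $a(u,\lambda)/\alpha$ at the grid point $\lambda$ and rotates an ancilla accordingly. On the cube with center $\lambda$ we have $|a(u,x)-a(u,\lambda)|\le2^{\poly}\eta(1+|x|)$. Together with \eqref{eq:E} this gives (W3).

(ii) It suffices to treat one variable, since the argument applies to functions with values in a Hilbert space. Let $Ef$ take the value $f_j$ on the cell around $x_j=j\eta$. Let $I_0$ be the union of the $N$ cells, and set
\[
 v(\xi)=N^{-1/2}\sum_jf_je^{-ix_j\xi}.
\]
The discrete Fourier transform of $Ef$ is the step function with values $v(x_k)$. Since $I_0$ is one period of $v$, this step function differs from $v$ in $L^2(I_0)$ by at most $\eta\|v'\|_{L^2(I_0)}\le C\eta\|f\|_\Sigma$.

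Next, $\widehat{Ef}=v\cdot\varsigma$ with $\varsigma(\xi)=\sin(\eta\xi/2)/(\eta\xi/2)$. On $I_0$ we have $|\eta\xi/2|\le3\pi/4$. Hence $|1/\varsigma|\le C$ and $|1/\varsigma-1|\le C\eta|\xi|$ there, so that
\[
 \|v-\hat f\|_{L^2(I_0)}\le C\|Ef-f\|+C\eta\|\xi\hat f\|\le C\eta\|f\|_\Sigma .
\]
Outside $I_0$ the norm of $\hat f$ is at most $C\eta\|\xi\hat f\|$. The adjoint is treated by complex conjugation.

(iii) The first two maps are realized by preparing a discretized Gaussian. The shear $F(x,y)\mapsto F(x+y,y)$ is multiplication by $e^{i\xi\cdot y}$, conjugated by the Fourier transform in $x$. The claims for $\cU$ and $\cV$ therefore follow from (i), (ii) and Lemma~\ref{lem:calc}.
\end{proof}

We now come to the transport. The rounded map $\chi'$ is not injective, and its multiplicity may be exponential in $d$. We shall see that averaging over many shifts removes this defect. Let
\[
 \vartheta(p)=\max\{0,\min\{1,\,2-|p|_\infty/(\mu\kappa)\}\},
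\]
so that $\vartheta=1$ on the support of $\theta$.

\begin{proposition}\label{prop:transport}
The family $\cT_t\vartheta$, $0\le t\le\tau_0$, has weight $2$.
\end{proposition}

\begin{proof}
Write $n=2d$, $\chi=\chi_t$ and $a=e^{iS_t}\vartheta$, so that $\cT_t\vartheta F=(aF)\circ\chi^{-1}$. On the strip $|p|_\infty\le4\mu\kappa$, the vector field of the flow and the first derivatives of $a$ in $(t,z)$ are bounded by $2^{\poly}$. With \eqref{eq:lip}, this gives (W1) and (W2).

\emph{The lattice operator.} By Lemma~\ref{lem:flow} we can compute maps $\chi',\chi''$ of $\eta\Z^n$ into itself that differ from $\chi$ and $\chi^{-1}$, respectively, by at most $\eta$ in the maximum norm on the strip. Their values outside the strip are irrelevant. Let
\[
 m=\lceil N^{1/4}\rceil,\qquad m'=\lfloor(1+1/n)m\rfloor,\qquad I_m=\{\nu\in\eta\Z^n:|\nu|_\infty\le m\eta\}.
\]
We may assume that $m\ge5n$ and $(m+1)\eta\le1$. Define
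\[
 Me_\lambda=\frac{a(\lambda)}{\#I_m}\sum_{\nu\in I_m}e_{\chi'(\lambda)+\nu}.
\]
This is an average of shifts of a multiplier that is carried by $\chi'$, as in \cite{CGN}.

\emph{The circuit.} Suppose that $a(\lambda)\ne0$ and $w\in\chi'(\lambda)+I_m$. By \eqref{eq:lip}, the point $w$ lies in the strip and
\[
 |\chi''(w)-\lambda|_\infty\le\Big(1+\frac1{4n}\Big)(m+1)\eta+\eta\le m'\eta .
\]
Thus $\lambda\in\chi''(w)+I_{m'}$. Using enough extra digits to avoid overflow, we can implement the two isometries
\begin{align*}
 \ket\lambda&\mapsto(\#I_m)^{-1/2}\sum_{\nu\in I_m}\ket\lambda\,\ket{\chi'(\lambda)+\nu}\Big(a(\lambda)\ket0+\sqrt{1-|a(\lambda)|^2}\,\ket1\Big),\\
 \ket w&\mapsto(\#I_{m'})^{-1/2}\sum_{\nu\in I_{m'}}\ket{\chi''(w)+\nu}\,\ket w\,\ket0 ,
\end{align*}
up to an error $O(1/N)$. By the preceding observation, the first circuit followed by the inverse of the second has the block $(\#I_m/\#I_{m'})^{1/2}EME$. The normalization is bounded independently of $n$, because
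\[
 (\#I_{m'}/\#I_m)^{1/2}\le(1+1/n)^{n/2}<2 .
\]

\emph{The error.} Let $Q$ be the cube $\{|z|_\infty\le(m+\frac12)\eta\}$, and let $S$ be convolution with $\one_Q/|Q|$. Let $[z]$ be the lattice point nearest to $z$. Extend $M$ by zero to the orthogonal complement of all the $e_\lambda$. Then $M$ and $S\cT_t\vartheta$ have the integral kernels
\[
 a([z])\,\frac{\one_Q(w-\chi'([z]))}{|Q|}\qquad\text{and}\qquad a(z)\,\frac{\one_Q(w-\chi(z))}{|Q|}.
\]
Replacing $a(z)$ by $a([z])$ changes the second operator by at most $2^{\poly}\eta$. If $a([z])\ne0$, then $|\chi(z)-\chi'([z])|_\infty\le2\eta$. The two indicator functions can therefore differ only where $w-\chi(z)$ lies in the shell
\[
 (m-\tfrac32)\eta\le|\cdot|_\infty\le(m+\tfrac52)\eta ,
\]
whose volume is at most $Cn|Q|/m$. Since $\chi$ preserves volume, Schur's test gives
\[
 \|M-S\cT_t\vartheta\|\le Cn/m+2^{\poly}\eta .
\]
Finally $\|S-I\|_{\Sigma\to L^2}\le C\sqrt n\,m\eta$. Both $1/m$ and $m\eta$ are $O(N^{-1/4})$. With (W1) and \eqref{eq:E}, these estimates give (W3) for the operator and for its adjoint.
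\end{proof}

\begin{corollary}\label{cor:MN}
For $0\le t\le\tau_0$, the family $\cM_t$ has weight $2$ and the family $\cN_t$ has weight $36d^2\rho^3$.
\end{corollary}

\begin{proof}
In both operators $\cT_t$ may be replaced by $\cT_t\vartheta$, and the first claim follows. For the second, write
\[
 \cR f=\cU\big[\sigma\cdot(f\otimes\tilde g)\big],\qquad \sigma(x,y)=\Phi(x-y,y)\,g(y)/\tilde g(y).
\]
Since $g/\tilde g=(1+1/d)^{d/4}e^{-|y|^2/(2d+2)}$, estimate \eqref{eq:Phi} gives $|\sigma|\le16d^2\rho^3$. Moreover $\sigma$ is computable and $|\nabla\sigma|\le2^{\poly}$. The coefficient $\nabla\theta\cdot\nabla\tW$ in \eqref{eq:Q} is bounded by $2d\rho^2$, and it is also computable and Lipschitz. Hence $\cQ$ has weight $18d^2\rho^3$ by Lemmas~\ref{lem:calc} and \ref{lem:gates}.
\end{proof}

\section{Approximation of the propagator by Gabor multipliers}

Equation \eqref{eq:volterra} is not closed, because its left-hand side contains only the low momenta of $\psi_t$. For a rough potential the missing part need not be smaller than $\eps$. We shall show that, on states of low energy, it is determined by the low momenta through an operator of small weight.

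In this section $A\approx A'$ means that $\|A-A'\|\le C\ell^C2^{-\ell}$, where $C$ does not depend on the constant $C_1$ in \eqref{eq:param}. For $a\ge1$ and a standard normal variable $Y$, define the energy filter
\[
 \Theta_a(\lambda)=\mathbb{P}\Big(\Big|\frac\lambda{\ell\kappa^2}+Y\Big|\le a\Big),
\]
and write $\Theta=\Theta_{2\ell}$. We have $1-\Theta_a(\lambda)\le e^{-\ell^2/2}$ for $|\lambda|\le(a-\ell)\ell\kappa^2$, and $\Theta_a$ has Gaussian tails. Consequently
\begin{equation}\label{eq:filter}
 \kappa^{-2}H\Theta_{4\ell}(H)\Theta(H)\approx\kappa^{-2}H\Theta(H),\qquad
 \Theta(H)\one_{[-\kappa^2,2\kappa^2]}(H)\approx\one_{[-\kappa^2,2\kappa^2]}(H).
\end{equation}

\begin{lemma}\label{lem:filter}
There are operators $\Theta^\sharp\approx\Theta(H)$ of weight $2\ell^2$ and $H^\sharp\approx\kappa^{-2}H\Theta_{4\ell}(H)$ of weight $32\ell^4$.
\end{lemma}

\begin{proof}
The free propagator has weight $1$ and multiplication by $W$ has weight $\kappa^2$, by Lemma~\ref{lem:gates}. For $|t|\le1/(2\kappa^2)$, the $j$-th term of the Dyson series of $e^{-itH}$ in powers of $W$ thus has weight $2^{-j}$. The first $\ell$ terms form a family $U^\sharp(t)\approx e^{-itH}$ of weight $2$.

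Let $\phi_a(u)=e^{-u^2/2}\sin(au)/(\pi u)$, so that $|\phi_a|\le a/\pi$ and $|\phi_a'|\le a^2$. With $x=\lambda/(\ell\kappa^2)$ we have
\[
 \Theta_a(\lambda)=\int\phi_a(u)e^{-iux}\,du,\qquad
 \kappa^{-2}\lambda\,\Theta_a(\lambda)=-i\ell\int\phi_a'(u)e^{-iux}\,du .
\]
Restrict the integrals to $|u|\le\ell/2$, which causes an error $O(\ell^Ce^{-\ell^2/8})$. Then replace $e^{-iux}$ by $U^\sharp(u/(\ell\kappa^2))$. The weights follow from Lemma~\ref{lem:calc}.
\end{proof}

\begin{lemma}\label{lem:J}
There is an operator $J$ of weight $2$ such that
$J\,\theta_g(D)\,\Theta(H)\approx\Theta(H)$.
\end{lemma}

\begin{proof}
The density $g^2$ has mean zero and second moment $d/2$. Hence $0\le1-\theta_g(\xi)\le(2|\xi|^2+d)/(\mu\kappa)^2$, and the function
\[
 G(\xi)=\frac{\kappa^2\,(1-\theta_g(\xi))}{\frac12|\xi|^2+\kappa^2}
\]
satisfies $0\le G\le4d/\mu^2$. It is Lipschitz, and it is computable because $\theta_g$ is a product of explicit one-dimensional Gaussian integrals. On the domain of $H$,
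\[
 I-\theta_g(D)=G(D)\big(\kappa^{-2}H-\kappa^{-2}W+I\big).
\]
Accordingly we set $Z=G(D)(H^\sharp-\kappa^{-2}W+I)$. This operator has weight
\[
 4d\mu^{-2}(32\ell^4+2)\le\tfrac12 .
\]
By \eqref{eq:filter} and Lemma~\ref{lem:filter}, $\theta_g(D)\Theta(H)\approx(I-Z)\Theta(H)$. The operator $J=\sum_{j<\ell}Z^j$ has weight $2$ and satisfies $J(I-Z)=I-Z^\ell\approx I$.
\end{proof}

We can now solve the Volterra equation. The result approximates one time step by a sum of products of Gabor multipliers and the correction $J$.

\begin{theorem}\label{step}
For $0<\tau\le\tau_0$ there is an operator $A$ of weight $16\ell^2$ such that $A\approx e^{-i\tau H}\Theta(H)$.
\end{theorem}

\begin{proof}
Let $\|f\|=1$ and $\psi_t=e^{-itH}\Theta(H)f$. We apply $J$ to \eqref{eq:volterra}. By Lemma~\ref{lem:J},
\[
 \psi_t=J\cM_t\psi_0+\int_0^tJ\cN_{t-t'}\psi_{t'}\,dt'+O(\ell^C2^{-\ell}).
\]
By Corollary~\ref{cor:MN}, the integral operator on the right has norm at most $72d^2\rho^3\tau\le\frac12$ on $C([0,\tau];L^2)$. Iterating $\ell$ times, we obtain $\psi_\tau=A_0\psi_0+O(\ell^C2^{-\ell})$, where
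\[
 A_0=J\cM_\tau+\sum_{j=1}^{\ell-1}\ \int_{0\le t_1\le\dots\le t_j\le\tau}J\cN_{\tau-t_j}\cdots J\cN_{t_2-t_1}\,J\cM_{t_1}\,dt_1\cdots dt_j .
\]
The $j$-th term has weight $4\cdot2^{-j}$, so $A_0$ has weight $8$. Take $A=A_0\Theta^\sharp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $n=\lceil\omega T/\tau_0\rceil$ and $\tau=\omega T/n$. Let $k$ be the least odd integer for which $\alpha=1/\sin(\pi/2k)$ is at least $16\ell^2$. Then $k=O(\ell^2)$ and $\Pi_k(\alpha^{-2})=\alpha$. We regard the operator $A$ of Theorem~\ref{step} as having weight $\alpha$, and we let $B$ be the block given by (W3). Let $\cC_1$ be the amplified circuit \eqref{eq:oaa}. We claim that $\cC=\cC_1^{\,n}$ is a simulator.

Let $\psi$ be as in Definition~\ref{def:sim}. Fix $\Theta_0\in C_c^\infty(-2,2)$ with $0\le\Theta_0\le1$ and $\Theta_0=1$ on $[-1,1]$, and set
\[
 \psi^{(j)}=e^{-ij\tau H}\Theta_0(H/\kappa^2)\psi,\qquad v_j=E\psi^{(j)},\qquad 0\le j\le n .
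\]
Since $H\ge-\kappa^2$, we have
\begin{equation}\label{eq:cut}
 \|\psi-\psi^{(0)}\|\le\|\one_{(\kappa^2,\infty)}(H)\psi\| .
\end{equation}
Fourier inversion of $\Theta_0$ and \eqref{eq:sigma} show that $\|\psi^{(j)}\|_\Sigma\le\Gamma^C$. All $\psi^{(j)}$ have spectral support in $[-\kappa^2,2\kappa^2]$. By (W3), Theorem~\ref{step}, \eqref{eq:filter} and \eqref{eq:E}, the quantities
\[
 \|\alpha Bv_j-v_{j+1}\|,\qquad\|\alpha B^*v_{j+1}-v_j\|,\qquad\|v_j-\psi^{(j)}\|
\]
are therefore all bounded by
\[
 \beta=C\ell^C2^{-\ell}+2^{\poly}N^{-1/4}.
\]

It follows that $\|(B^*B-\alpha^{-2})v_j\|\le2\beta$. By the spectral theorem, $\|\Pi_k(B^*B)v_j-\alpha v_j\|\le2k^3\beta$. Thus the block of $\cC_1$ maps $v_j$ to $v_{j+1}$ with error at most $3k^3\beta$. Since $\cC_1$ is unitary and the norms of $v_j$ and $v_{j+1}$ differ by at most $2\beta$, we conclude that
\[
 \|\cC_1(v_j\otimes\ket0)-v_{j+1}\otimes\ket0\|\le C(k^3\beta)^{1/2}.
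\]
Summing over $j$ and using \eqref{eq:cut} at both ends, we obtain
\[
 \|\cC(E\psi\otimes\ket0)-e^{-i\omega TH}\psi\otimes\ket0\|\le Cn(k^3\beta)^{1/2}+\beta+2\|\one_{(\kappa^2,\infty)}(H)\psi\| .
\]

We have $n/\eps\le2^{CL}$. So we may first choose the constant $C_1$ in $\ell=C_1L$, and then $b=\poly$, in such a way that the first two terms on the right add up to at most $\eps$. The circuit has $nk\cdot\poly\le(1+\omega T)\,\poly$ gates and queries. It depends on $V$ only through the queries. Returning to the original units merely rescales the grid.
\end{proof}

\section{The lower bound}

We return to the original units. The idea is to write a string of bits along the path of a particle. Each nonzero bit is a bump that changes the sign of the wave function. Since $T$ is arbitrary, even a tiny reflection from each bump could accumulate. We therefore use the Liouville--Green ansatz to construct bumps that reflect nothing at momentum $K$.

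Let $\delta=C_0K/\omega$, where $C_0\ge1$ is a large constant. Then $K\delta\ge C_0$. In this section the constants $C$ do not depend on $C_0$.

\begin{lemma}\label{lem:bumps}
If $C_0$ is large enough, then for every $c\in\{0,1\}^n$ there is a potential $V_c\in\cP_s$ on $\R$, supported in $[0,n\delta]$, whose restriction to $[(j-1)\delta,j\delta]$ depends only on $c_j$. Moreover, there is a solution of $-\frac12u''+\Lambda V_cu=\frac12K^2u$ such that
\[
 |u|\le1,\qquad|u'-iKu|\le C/\delta,\qquad
 u(x)=\begin{cases}e^{iKx},&x\le0,\\(-1)^{c_1+\dots+c_n}e^{iKx},&x\ge n\delta.\end{cases}
\]
\end{lemma}

\begin{proof}
Fix a smooth function $\beta\ge0$ supported in $[0,1]$, with $\int\beta=1$, and fix $r>0$ such that $|\beta|_r$, $|\beta'|_r$ and $|\beta''|_r$ are finite. Define $\gamma>0$ by
\[
 K\delta\int_0^1(e^{\gamma\beta(y)}-1)\,dy=\pi .
\]
Then $\gamma\le\pi/(K\delta)$. Set
\[
 w(x)=\gamma\sum_{j=1}^nc_j\,\beta(x/\delta-j+1),\qquad
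 u(x)=\exp\Big(-\frac{w(x)}2+iK\int_0^xe^{w}\Big).
\]
The stated bounds on $u$ and its values outside $[0,n\delta]$ follow at once. Differentiation shows that $u$ solves the equation with
\[
 \Lambda V_c=\tfrac12K^2(1-e^{2w})+\tfrac18(w')^2-\tfrac14w'' .
\]
On the $j$-th interval this function equals $c_j(K/\delta)\,Y(x/\delta-j+1)$, where
\[
 Y=\tfrac12K\delta(1-e^{2\gamma\beta})+(K\delta)^{-1}\big(\tfrac18\gamma^2(\beta')^2-\tfrac14\gamma\beta''\big).
\]
Since $|\cdot|_r$ is submultiplicative, $|Y|_r\le C$. Hence
\[
 |V_c^{(k)}|\le\frac C{C_0}\cdot\frac\omega\Lambda\Big(\frac\omega{rC_0K}\Big)^k(k!)^2 .
\]
By \eqref{eq:omega} we have $(\omega/\Lambda)(\omega/K)^k\le1$ for $k=0$ and for $k=s$, and hence for $0\le k\le s$. If $s=\infty$, this inequality holds for all $k$. Thus $V_c\in\cP_s$ when $C_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $X=KT/3$ and $n=\lfloor X/\delta\rfloor=\lfloor\omega T/(3C_0)\rfloor$. We may assume that $n\ge1$, so that $X\ge\delta$. We first take $d=1$. Fix $f_0\in C_c^\infty(-1,0)$ with $\|f_0\|=1$, and let $f(x)=X^{-1/2}f_0(x/X)$. For $H=-\frac12\partial_x^2+\Lambda V_c$ consider
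\begin{align*}
 \psi^+_t(x)&=e^{-iK^2t/2}\,u(x)\,f(x-Kt),\\
 \psi^-_t(x)&=e^{-iK^2t/2}\,e^{-iKx}f(x+X+Kt).
\end{align*}
The first packet crosses all the bumps by time $T$. The second moves away from them and serves as a phase reference. We compute
\[
 (i\partial_t-H)\psi_t^+=e^{-iK^2t/2}\big[(u'-iKu)f'+\tfrac12uf''\big],
\]
where $f'$ and $f''$ are evaluated at $x-Kt$. The norm of this expression is at most $C/(\delta X)$. The same bound holds for $\psi^-_t$. By Duhamel's formula,
\[
 \|e^{-iTH}\psi_0^\pm-\psi_T^\pm\|\le\frac{CT}{\delta X}=\frac{3C}{K\delta}\le\frac{3C}{C_0}.
\]

The unit vector $\psi=(\psi_0^++\psi_0^-)/\sqrt2$ is supported in $x<0$ and does not depend on $c$. It satisfies $\|\psi\|_\Sigma\le CK(1+T)$ and
\[
 \|(H-\tfrac12K^2)\psi\|\le C(K/X+X^{-2})\le CK^2/C_0 .
\]
Hence $\|\one_{(K^2,\infty)}(H)\psi\|\le C/C_0$. The vector $\Psi=(\psi_T^++\psi_T^-)/\sqrt2$ depends on $c$ only through its parity, which determines the sign of $\psi_T^+$. Its two possible values $\Psi_{\rm even}$ and $\Psi_{\rm odd}$ are orthogonal unit vectors.

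For $d>1$ we use the potential $V_c(x_1)$ and multiply all vectors by a normalized Gaussian $f_\perp(x_2,\dots,x_d)$ of width $C\sqrt{C_0dT}$. Then $\|\Delta f_\perp\|\le1/(C_0T)\le K^2/C_0$, so the preceding error estimates persist. Furthermore $\|\psi\|_\Sigma\le C\sqrt{C_0}\,dK(1+T)$, which is at most $R$ if the constant in the theorem is large enough.

Now let $\cC$ be a simulator with $Q$ queries. For large $C_0$, Definition~\ref{def:sim} gives
\[
 \|\cC(E\psi\otimes\ket0)-\Psi\otimes\ket0\|\le\eps+C/C_0\le\tfrac18 .
\]
In particular $\|E\psi\|\ge7/8$. On the normalized input $E\psi/\|E\psi\|$, the output is therefore within $1/4$ of $\Psi\otimes\ket0$. We measure the effect $E\ket{\Psi_{\rm even}}\langle\Psi_{\rm even}|E$ on the grid register. The outcome is positive with probability at least $(31/32)^2$ for even parity, and at most $1/16$ for odd parity.

The input and the measurement do not depend on $c$. Each value of $V_c$ depends on at most one bit, so a query to $V_c$ can be implemented with two queries to $c$. The parity bound of Section~2(v) now gives $2Q\ge n/2$, that is, $Q\ge\omega T/(12C_0)-1$.
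\end{proof}

\section{Further remarks}

We begin with an example. Consider $n$ particles in $\R^3$ with the softened Coulomb interaction
\[
 V(x)=\sum_{j<k}\pm\,(1+|x_j-x_k|^2)^{-1/2}.
\]
This function is holomorphic and $O(n^2)$ in a strip of fixed width. After a fixed dilation and a division by $Cn^2$ it belongs to $\cP_\infty$, and its values can be computed by an explicit circuit. By Theorem~\ref{main}, on states with $H_h\le Cn^2$ the propagator $e^{-itH_h/h}$ needs only $1+t$ times a polynomial in $n$ and $\log((2+t+R)/(h\eps))$ gates. No restriction to the Ehrenfest time is involved, since the classical flow is used only on short intervals.

\medskip

\emph{The energy condition.} Since $H+\Lambda\ge0$, Markov's inequality gives
\[
 \|\one_{(K^2,\infty)}(H)\psi\|^2\le\big(\tfrac12\|\nabla\psi\|^2+2\Lambda\big)/K^2
\]
for every unit vector $\psi$. At fixed accuracy one may therefore take $K$ proportional to $\|\nabla\psi\|+\sqrt\Lambda$, without any knowledge of the spectrum. For constant coefficients and in fixed dimension, the linear lower bound assumed in \cite{CHW} is thus correct in the worst case when $K\ge\Lambda$, and it fails when $K\le\Lambda^{1-a}$ for a fixed $a>0$. We make no claim about the time-dependent schedules used there for optimization.

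\medskip

\emph{The domain.} The algorithms of \cite{CLLLZ,CHW} work on a periodic box, whereas our hard instances occupy a region of diameter about $KT$. Some such room is necessary. On a fixed torus of fixed dimension $d<s<\infty$, one can learn $V$ to accuracy $\eps/(\Lambda T)$ from $O((\Lambda T/\eps)^{d/s})$ values. In that setting no query bound linear in $T$ can hold.

\medskip

\emph{Open points.} We have not tried to optimize the exponent in the factor $(d\log\Gamma)^C$, and our lower bound does not grow with $d$ or $1/\eps$. The exact dependence on these two parameters, which is also asked for in \cite{CLLLZ}, remains undetermined. Time-dependent potentials and singular potentials are not covered by our proof.

\begin{thebibliography}{99}

\bibitem{BBCMW} R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca and R.~de Wolf, Quantum lower bounds by polynomials, \emph{J. ACM} 48 (2001), 778--797.

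\bibitem{BACS} D.~W. Berry, G.~Ahokas, R.~Cleve and B.~C. Sanders, Efficient quantum algorithms for simulating sparse Hamiltonians, \emph{Comm. Math. Phys.} 270 (2007), 359--371.

\bibitem{BCCKS} D.~W. Berry, A.~M. Childs, R.~Cleve, R.~Kothari and R.~D. Somma, Simulating Hamiltonian dynamics with a truncated Taylor series, \emph{Phys. Rev. Lett.} 114 (2015), 090502.

\bibitem{BF} Y.~Borns-Weil and D.~Fang, Uniform observable error bounds of Trotter formulae for the semiclassical Schr\"odinger equation, arXiv:2208.07957.

\bibitem{CHW} S.~Chakrabarti, D.~Herman, J.~Watkins, E.~Fontana, B.~Augustino, J.~L. Kim and M.~Pistoia, On speedups for convex optimization via quantum dynamics, arXiv:2503.24332.

\bibitem{CLLLZ} A.~M. Childs, J.~Leng, T.~Li, J.-P. Liu and C.~Zhang, Quantum simulation of real-space dynamics, \emph{Quantum} 6 (2022), 860.

\bibitem{CGN} E.~Cordero, K.~Gr\"ochenig and F.~Nicola, Approximation of Fourier integral operators by Gabor multipliers, \emph{J. Fourier Anal. Appl.} 18 (2012), 661--684.

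\bibitem{CF} A.~C\'ordoba and C.~Fefferman, Wave packets and Fourier integral operators, \emph{Comm. Partial Differential Equations} 3 (1978), 979--1005.

\bibitem{DT} S.~Descombes and M.~Thalhammer, An exact local error representation of exponential operator splitting methods for evolutionary problems and applications to linear Schr\"odinger equations in the semi-classical regime, \emph{BIT} 50 (2010), 729--749.

\bibitem{FQ} D.~Fang and C.~Qu, Uniform semiclassical observable error bound of Trotter--Suzuki splitting: a simple algebraic proof, arXiv:2507.02783.

\bibitem{GSLW} A.~Gily\'en, Y.~Su, G.~H. Low and N.~Wiebe, Quantum singular value transformation and beyond, \emph{Proc. 51st STOC} (2019), 193--204; arXiv:1806.01838.

\bibitem{Gro} K.~Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, Boston, 2001.

\bibitem{GR} L.~Grover and T.~Rudolph, Creating superpositions that correspond to efficiently integrable probability distributions, arXiv:quant-ph/0208112.

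\bibitem{Hel} E.~J. Heller, Frozen Gaussians: a very simple semiclassical approximation, \emph{J. Chem. Phys.} 75 (1981), 2923--2931.

\bibitem{JIS} S.~Jain, V.~Iyer, R.~D. Somma, N.~Bao and S.~Jordan, Efficient quantum Hermite transform, arXiv:2510.04929.

\bibitem{JLL} S.~Jin, X.~Li and N.~Liu, Quantum simulation in the semi-classical regime, \emph{Quantum} 6 (2022), 739.

\bibitem{JM} S.~Jin and C.~Ma, Wavelength-uniform quantum algorithms for mixed-state quantum dynamics, arXiv:2609.07384.

\bibitem{Jos} I.~Joseph, Koopman--von Neumann approach to quantum simulation of nonlinear classical dynamics, \emph{Phys. Rev. Research} 2 (2020), 043102.

\bibitem{LNY} H.~Li, H.~Ni and L.~Ying, On efficient quantum block encoding of pseudo-differential operators, arXiv:2301.08908.

\bibitem{LW} G.~H. Low and N.~Wiebe, Hamiltonian simulation in the interaction picture, arXiv:1805.00675.

\bibitem{NY} H.~Ni and L.~Ying, Quantum wave packet transforms with compact frequency support, arXiv:2405.00929.

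\bibitem{Nov} E.~Novak, Quantum complexity of integration, \emph{J. Complexity} 17 (2001), 2--16.

\bibitem{Smi} H.~F. Smith, A parametrix construction for wave equations with $C^{1,1}$ coefficients, \emph{Ann. Inst. Fourier} 48 (1998), 797--835.

\bibitem{Tat} D.~Tataru, Phase space transforms and microlocal analysis, in \emph{Phase Space Analysis of Partial Differential Equations, Vol.~II}, Scuola Normale Superiore, Pisa, 2004, 505--524.

\bibitem{Wie} S.~Wiesner, Simulations of many-body quantum systems by a quantum computer, arXiv:quant-ph/9603028.

\bibitem{Zal} C.~Zalka, Efficient simulation of quantum systems by quantum computers, \emph{Fortschr. Phys.} 46 (1998), 877--879.

\end{thebibliography}

\end{document}
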